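# Two-sided nonsmooth-data error estimates for the L1 scheme on arbitrary time meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Lazarov and Zhou proved that the L1 scheme for $\partial_t^\alpha u+Au=0$, $u(0)=v$, has error at most $C\tau t_n^{-1}\|v\|$ on uniform meshes, for sectorial operators of angle less than $\pi/4$. We prove the bound $C\mathcal E_n\|v\|$ on every time mesh, where $\mathcal E_n$ is an explicit mesh functional. It holds in every Banach space and for every angle less than $\pi-\alpha\pi/2$, which is the optimal range. For self-adjoint operators we prove a matching lower bound on every mesh, and show that inserting nodes never increases the error. In particular, on suitably graded meshes the unmodified scheme has order $2-\alpha$ at positive times for arbitrary initial data.

## 1. Introduction

### 1.1 Setting

Let $0<\alpha<1$, $\omega_s(t)=t_+^{s-1}/\Gamma(s)$ and $\partial_t^\alpha u=\omega_{1-\alpha}*u'$. Let $A$ be a closed, densely defined operator in a complex Banach space $X$. Assume that, for some $0<\theta<\pi-\alpha\pi/2$,
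$$\|(\lambda-A)^{-1}\|\le M/|\lambda|\qquad(\lambda\ne0,\ \theta\le|\arg\lambda|\le\pi).\tag{S}$$
The solution of $\partial_t^\alpha u+Au=0$, $u(0)=v$, is $u(t)=E_\alpha(-t^\alpha A)v$, where $E_\alpha$ is the Mittag-Leffler function.

Take any mesh $0=t_0<t_1<\cdots$, with cells $I_j=[t_{j-1},t_j]$ of length $\tau_j$. The L1 solution is the continuous piecewise linear function $U$, with $U^n=U(t_n)$, satisfying
$$U^0=v,\qquad \partial_t^\alpha U(t_n)+AU^n=0\quad(n\ge1).$$

### 1.2 Previous results

**Uniform meshes.** Jin, Lazarov and Zhou [1] proved the error bounds $C\tau t_n^{-1}\|v\|$ and $C\tau t_n^{\alpha-1}\|Av\|$ for $\theta<\pi/4$. Li, Xie and Yan [2] extended the first bound to $\theta<\pi/2$, with constants bounded as $\alpha\to1$. Yan, Khan and Ford [3] obtained order $2-\alpha$ for nonsmooth data by modifying the scheme. Wang and Zou [4] studied long-time decay for complex eigenvalues.

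**Nonuniform meshes.** The analyses in [5–8] assume bounds such as $\|u''(t)\|\le Ct^{\alpha-2}$, which fail for general $v\in X$. Under such assumptions, Kopteva and Meng [8] proved sharp pointwise-in-time upper bounds on quasi-graded meshes and on their refinements with the same first cell. Wang and Stynes [9] proved decay estimates for real scalar problems on general meshes. Recently Li, Liu and Zhang [10] bounded the discrete resolvent kernel for $\lambda>0$, on quasi-uniform meshes with $\lambda\tau^\alpha\le1$. For a discontinuous Galerkin method that coincides with L1 on uniform meshes, Li, Wang and Xie [11] obtained first order on graded meshes when $v\in D(A^\sigma)$, $\sigma>0$.

Estimating the L1 error on nonuniform meshes in terms of nonsmooth data is stated as an open problem in [1, §6] and [2, §1]. I know of no earlier solution.

### 1.3 New results

Define
$$\mathcal E_n=t_n^{-\alpha}\sum_{j=1}^n\tau_j^{3-\alpha}\,t_j^{\alpha-2}\,(t_n-t_{j-1})^{\alpha-1}.$$
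This quantity is invariant under rescaling of time.

**Theorem 1.** Assume (S). For every mesh and every $n\ge1$,
$$\|U^n-u(t_n)\|\le C\,\mathcal E_n\,t_n^{\alpha\sigma}\|A^\sigma v\|\qquad(0\le\sigma\le1,\ v\in D(A^\sigma)),$$
$$\|A^s(U^n-u(t_n))\|\le C\,\mathcal E_n\,t_n^{-\alpha s}\|v\|\qquad(0\le s<1,\ v\in X).$$
The constants depend only on $\alpha,\theta,M$, and on $\sigma$ or $s$.

**Theorem 2.** Let $A\ge0$ be self-adjoint in a Hilbert space. For every mesh, every $n\ge1$ and every $v$,
$$\|U^n-u(t_n)\|\ge c_\alpha\,\mathcal E_n\,\big\|t_n^\alpha A(1+t_n^\alpha A)^{-4}v\big\|.$$
Moreover, inserting nodes does not increase the error at any existing node.

Thus, for a fixed final time and each $v\notin\ker A$, the error is comparable to $\mathcal E_n$, uniformly over all meshes.

**Corollary 3.**

(a) On every mesh, with $\tau=\max_{j\le n}\tau_j$,
$$\max\{t_1/t_n,\ n^{\alpha-2}\}\le\mathcal E_n\le C_\alpha\,\tau/t_n.$$
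So the bounds of [1] hold on all meshes, and in the self-adjoint case no mesh gives an order above $2-\alpha$.

(b) If $t_j=T(j/N)^\gamma$ with $\gamma\ge1$, then
$$\mathcal E_n\asymp\begin{cases}n^{-\gamma},&\gamma<2-\alpha,\\ n^{\alpha-2}\log(n+1),&\gamma=2-\alpha,\\ n^{\alpha-2},&\gamma>2-\alpha.\end{cases}$$

(c) As in [1], let $A$ be the Dirichlet operator $-\Delta$ on a convex polygonal domain, discretized by linear elements on a quasi-uniform triangulation. Let $P_h$ and $R_h$ be the $L^2$ and Ritz projections. On every time mesh,
$$\|u(t_n)-U_h^n\|_{L^2}\le C(\mathcal E_n+h^2t_n^{-\alpha})\|v\|_{L^2}\quad\text{if }U_h^0=P_hv,$$
$$\|u(t_n)-U_h^n\|_{L^2}\le C(t_n^\alpha\mathcal E_n+h^2)\|Av\|_{L^2}\quad\text{if }U_h^0=R_hv.$$

(d) Let $A(t)$ be linear operators with $\|(a+A(t))^{-1}\|\le1/a$ for all $a>0$. Suppose $u\in C[0,T]\cap C^2(0,T]$ solves $\partial_t^\alpha u+A(t)u=f$ and $\|u''(t)\|\le Kt^{\alpha-2}$. On every mesh, the scheme $\partial_t^\alpha U(t_n)+A(t_n)U^n=f(t_n)$, $U^0=u(0)$, has error at most $C_\alpha Kt_n^\alpha\mathcal E_n$.

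For uniform steps, (c) is the main theorem of [1]. On graded meshes, $t_n^\alpha\mathcal E_n$ is the bound of [8], and Theorem 2 shows that its logarithm is necessary.

Condition (S) holds whenever $-A$ generates a bounded $C_0$-semigroup, analytic or not. The range of angles is optimal. Indeed, let $A=\lambda\to\infty$ along $\arg\lambda=\pi-\alpha\pi/2$, with $v=1$. Then $U^n\to0$ on any fixed mesh, whereas $|E_\alpha(-\lambda t_n^\alpha)|\to1/\alpha$ by the standard asymptotics [18, §1.2]. I do not claim that the constants stay bounded as $\alpha\to1$.

**Method.** We reduce to a scalar problem, as in [13], and study the residual between the nodes, as in a posteriori analysis [12]. The key observation is that the residual solves a Dirichlet problem of order $2-\alpha$ on the complement of the nodes. It therefore obeys a maximum principle and a Caccioppoli inequality, both independent of the mesh. The use of nested and dyadic regions is borrowed from interior finite element estimates [14]. For nonlocal Caccioppoli inequalities with tails, compare [15].

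## 2. The scalar problem and its residual

Let $\Sigma_\theta=\{\lambda\neq0:|\arg\lambda|\le\theta\}$. In Sections 2–6 we take $A=\lambda\in\Sigma_\theta$ and $v=1$, and write $\mu=|\lambda|$. The constants $c,C$ depend only on $\alpha$ and $\theta$. We shall prove the following.

**Theorem 4.** Put $z=\mu t_n^\alpha$. On every mesh,
$$|U^n-u(t_n)|\le C\frac{z}{(1+z)^2}\,\mathcal E_n.\tag{1}$$
If $\lambda>0$, then
$$U^n-u(t_n)\ge c\frac{z}{(1+z)^4}\,\mathcal E_n,\tag{2}$$
and inserting nodes does not increase the computed value at $t_n$.

By scaling, **we assume $t_n=1$**. Write $\mathcal E=\mathcal E_n$ and $d_j=1-t_{j-1}$.

### 2.1 Kernels

Set
$$\rho(r)=\frac{r^{\alpha-1}}{1+\mu r^\alpha},\qquad\kappa(r)=\frac{r^{\alpha-1}}{(1+\mu r^\alpha)^2}.$$
Both functions decrease, and both change by a bounded factor when $r$ doubles. Also
$$\kappa\le\rho,\qquad\int_0^r\kappa=\frac{r\rho(r)}\alpha,\qquad\frac{\rho(r)}{\rho(h)}\le\Big(\frac hr\Big)^{1-\alpha}\quad(h\le r).\tag{3}$$

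Let $k$ be the function with Laplace transform $(w^\alpha+\lambda)^{-1}$, extended by zero to $t<0$. Then $u'=-\lambda k$, and
$$|u(t)|\le\frac C{1+\mu t^\alpha},\qquad|k^{(l)}(t)|\le Ct^{-l}\kappa(t)\quad(l=0,1,2).\tag{4}$$
To see this, choose $\phi\in(\pi/2,\pi)$ with $\alpha\phi+\theta<\pi$. Invert the Laplace transforms along the rays $\arg w=\pm\phi$, joined by an arc of radius $1/t$. On this contour $|w^\alpha+\lambda|\ge c(|w|^\alpha+\mu)$. This gives the bound for $u$ and $|k^{(l)}|\le Ct^{\alpha-1-l}$. Subtracting the constant $1/\lambda$ from $(w^\alpha+\lambda)^{-1}$ does not change the integral, and gives $|k^{(l)}|\le C\mu^{-2}t^{-\alpha-1-l}$.

For real $\lambda\ge0$, collapsing the contour gives
$$k(t)=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{x^\alpha e^{-xt}}{|x^\alpha e^{i\pi\alpha}+\lambda|^2}\,dx,$$
with $k=\omega_\alpha$ when $\lambda=0$. So $k$ is completely monotone. Restricting the integral to $1/t\le x\le2/t$ shows
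$$(-1)^lk^{(l)}(t)\ge ct^{-l}\kappa(t)\qquad(\lambda\ge0,\ l=0,1,2).\tag{5}$$

### 2.2 The recurrence

Put $a_{ij}=\tau_j^{-1}\int_{I_j}\omega_{1-\alpha}(t_i-s)\,ds$ for $1\le j\le i$, and $a_{i0}=0$. The scheme reads
$$(a_{ii}+\lambda)U^i=\sum_{j=0}^{i-1}c_{ij}U^j,\qquad c_{ij}=a_{i,j+1}-a_{ij},\qquad\sum_{j<i}c_{ij}=a_{ii}=\frac{\tau_i^{-\alpha}}{\Gamma(2-\alpha)}.\tag{6}$$
Let $\nu=-\omega_{1-\alpha}'$ on $(0,\infty)$. Let $\varphi_j$ be the nodal hat functions, with $\varphi_0=1$ for $t<0$. Integration by parts gives $c_{ij}=\int_{-\infty}^{t_i}\nu(t_i-s)\varphi_j(s)\,ds$. Hence $c_{ij}$ is positive and decreases in $i$ for $i>j$.

### 2.3 The residual

On $[0,1]$ put
$$F=\partial_t^\alpha U,\qquad R=F+\lambda U.$$
Then $F(0)=0$, $R(0)=\lambda$, and $R(t_j)=0$ for $j\ge1$. Extend $R$ continuously by $\lambda$ for $t<0$ and by $0$ for $t>1$.

On $[0,1]$ we have $R-\lambda=(\omega_{1-\alpha}+\lambda\omega_1)*U'$. Laplace transforms show that $k*(\omega_{1-\alpha}+\lambda\omega_1)=\omega_1$. Therefore $k*(R-\lambda)=U-1$, which gives
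$$U(t)-u(t)=\int_0^tk(t-s)R(s)\,ds,\qquad k*R'=U'\ \text{ a.e. on }(0,1).\tag{7}$$

**Lemma 5 (minimum principle).** Let $k$ be the kernel for a real $\lambda\ge0$. Let $H\in L^1(0,b)\cap C(0,b]$ be real, with $\liminf_{t\downarrow0}H(t)\ge0$. Suppose that on an open set $O\subset(0,b)$ the function $H$ is $C^2$ and
$$\frac{d^2}{dt^2}\int_0^tk(t-s)H(s)\,ds\le0.$$
If $H\ge0$ on $(0,b]\setminus O$, then $H\ge0$ on $(0,b]$.

*Proof.* Extend $H$ by zero. For $t\in O$,
$$(k*H)''(t)=\int_0^\infty k''(y)\,[H(t-y)-H(t)+yH'(t)]\,dy.$$
For a $C_c^2$ function this follows from two integrations by parts. For a function vanishing near $t$ it follows by differentiating under the integral. Our $H$ is a sum of two such functions.

If $H$ takes a negative value, it has a negative minimum at some $t\in O$. There the bracket is nonnegative, and it is positive for $y>t$. Since $k''>0$, this contradicts the hypothesis. ∎

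**Lemma 6.** For $\lambda\in\Sigma_\theta$, $1\le m\le n$ and $p\in\{0,\alpha\}$,
$$\sup_{0<t\le t_m}t^p|F(t)|\le\mu\max_{1\le j\le m}t_j^p|U^j|.$$

*Proof.* Call the right side $K$. For real $\phi$, let $H=Kt^{-p}-\operatorname{Re}(e^{i\phi}F)$. Since $F(t_j)=-\lambda U^j$, we have $H(t_j)\ge0$ for $1\le j\le m$. The function
$$\omega_\alpha*H=K\frac{\Gamma(1-p)}{\Gamma(1+\alpha-p)}t^{\alpha-p}-\operatorname{Re}\big(e^{i\phi}(U-1)\big)$$
is concave on each cell. Apply Lemma 5 with kernel $\omega_\alpha$, taking $O$ to be the union of the open cells. ∎

## 3. Two energy inequalities

Define
$$\mathfrak a(f,g)=\int_{\mathbb R}(k*f')\,\overline{g'},\qquad Q(f)=\int_{\mathbb R}q(\xi)|\hat f(\xi)|^2d\xi,\qquad q(\xi)=\frac{\xi^2}{|\xi|^\alpha+\mu}.$$
Since $U'$ is constant on each cell and $R$ vanishes at $t_1,\dots,t_n$, (7) gives
$$\mathfrak a(R,\chi R)=0\qquad\text{for all }\chi\in C_c^\infty(0,\infty).\tag{8}$$

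Let $f,g$ be products of $R$ with functions in $C_c^\infty(\mathbb R)$. Then $f'$ is a finite sum of smooth compactly supported multiples of $(t-t_j)_+^{-\alpha}$ and a compactly supported function of bounded variation. Hence $k*f'$ is bounded and integrable, $\widehat{f'}(\xi)=O(|\xi|^{\alpha-1})$, and $Q(f)<\infty$.

The correlation of $k*f'$ with $g'$ is continuous and integrable, and has integrable Fourier transform. Fourier inversion gives
$$\mathfrak a(f,g)=\frac1{2\pi}\int\ell(\xi)\hat f\,\overline{\hat g}\,d\xi,\qquad\ell(\xi)=\frac{\xi^2}{(i\xi)^\alpha+\lambda}.$$
The number $\lambda$ and all the numbers $(i\xi)^\alpha$ lie in one convex cone, of opening at most $\max\{\alpha\pi,\theta+\alpha\pi/2\}<\pi$. Therefore
$$|\mathfrak a(f,f)|\ge c\,Q(f).\tag{9}$$

**Lemma 7 (Poincaré).** For such $f$ and any disjoint intervals $(x_i,x_i+h_i)$,
$$\sum_i\rho(h_i)\,|f(x_i+h_i)-f(x_i)|^2\le CQ(f).\tag{10}$$
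Suppose also that $f=\chi R$ with $\chi\in C_c^\infty(0,\infty)$. Let $\mathcal J$ index the cells meeting $\operatorname{supp}\chi$, and suppose $\tau_j\le r$ for $j\in\mathcal J$. Then
$$\begin{aligned}\rho(r)\|f\|_\infty^2&\le CQ(f),\\ \rho(r)\|f\|_2^2&\le CQ(f)\,r^{\alpha-1}\max_{\mathcal J}\tau_j^{2-\alpha},\\ \rho(r)\|f\|_1^2&\le CQ(f)\,r^{\alpha-1}\sum_{\mathcal J}\tau_j^{3-\alpha}.\end{aligned}\tag{11}$$

*Proof.* Split $f=f_1+f_2$ into the frequencies $|\xi|^\alpha\le\mu$ and $|\xi|^\alpha>\mu$. By Plancherel's theorem,
$$\mu^{-1}\|f_1'\|_2^2+\iint_{\mathbb R^2}\frac{|f_2(t)-f_2(s)|^2}{|t-s|^{3-\alpha}}\,ds\,dt\le CQ(f).$$
On an interval $I$ of length $h$,
$$(\operatorname{osc}_If_1)^2\le h\int_I|f_1'|^2,\qquad(\operatorname{osc}_If_2)^2\le Ch^{1-\alpha}\iint_{I\times I}\frac{|f_2(t)-f_2(s)|^2}{|t-s|^{3-\alpha}}\,ds\,dt.$$
The second inequality is the scaled embedding $H^{1-\alpha/2}(I)\subset C(\bar I)$ [16, Theorem 8.2], applied to $f_2$ minus its mean. Since $\rho(h)\le\min\{(\mu h)^{-1},h^{\alpha-1}\}$, summation gives (10).

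In the second case $f$ vanishes at all nodes and outside $[0,1]$. So (10) gives $\sum_j\rho(\tau_j)\|f\|_{L^\infty(I_j)}^2\le CQ(f)$. Now (11) follows from (3) and the Cauchy–Schwarz inequality. ∎

**Lemma 8 (Caccioppoli).** Let $\chi$ be smooth and supported in $[x,x']\subset(0,\infty)$. Assume $0\le\chi\le1$, $x'-x\le Kr$, and $|\chi^{(l)}|\le Kr^{-l}$ for $l\le4$. Then
$$Q(\chi R)\le C\frac{\rho(r)}r\|R\|_{L^2(x-r,x'+r)}^2+C\|\chi R\|_1\int_{r/2}^\infty\frac{\kappa(y)}{y^2}|R(x-y)|\,dy.\tag{12}$$
Here $C$ also depends on $K$, which will always be an absolute constant.

*Proof.* Choose a smooth $\eta$ with $0\le\eta\le1$, equal to $1$ on $[x-r/2,x'+r/2]$ and supported in $[x-r,x'+r]$. Put $g=\eta R$ and $f=\chi R=\chi g$. By (8) and (9),
$$cQ(f)\le|\mathfrak a(f,f)-\mathfrak a(g,\chi f)|+|\mathfrak a(R-g,\chi f)|.$$

For $t\in[x,x']$,
$$\big(k*(R-g)'\big)'(t)=\int_{-\infty}^{x-r/2}k''(t-s)(R-g)(s)\,ds.$$
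By integration by parts and (4), $|\mathfrak a(R-g,\chi f)|$ is bounded by the last term of (12).

Next,
$$\mathfrak a(f,f)-\mathfrak a(g,\chi f)=\frac1{4\pi^2}\iint[\ell(\xi)-\ell(\xi-\zeta)]\,\hat\chi(\zeta)\hat g(\xi-\zeta)\overline{\hat f(\xi)}\,d\zeta\,d\xi.$$
We have $|\ell'(\xi)|\le C|\xi|/(|\xi|^\alpha+\mu)$, and this bound increases with $|\xi|$. Treating $|\zeta|\ge|\xi|$ and $|\zeta|<|\xi|$ separately gives
$$|\ell(\xi)-\ell(\xi-\zeta)|\le C\big(q(\zeta)+\sqrt{q(\zeta)q(\xi)}\big).$$
Also $q(\zeta)\le(1+r^2\zeta^2)\rho(r)/r$ and $|\hat\chi(\zeta)|\le Cr(1+r|\zeta|)^{-4}$. By Cauchy–Schwarz in $\xi$, the double integral is at most
$$C\frac{\rho(r)}r\|g\|_2^2+C\Big(\frac{\rho(r)}r\Big)^{1/2}\|g\|_2\,Q(f)^{1/2}.$$
Young's inequality completes the proof. ∎

## 4. Stability on every mesh

**Proposition 9.** For all $\lambda\in\Sigma_\theta$,
$$|U^m|\le\frac C{1+\mu t_m^\alpha},\qquad\sup_{I_j}|R|\le\frac{C\mu}{1+\mu t_{j-1}^\alpha}.\tag{13}$$
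In particular, $|R|\le C\mu$ on $\mathbb R$.

*Proof.* Put $\beta=(1-\alpha)/2$ and $z_m=\mu t_m^\alpha$.

**Step 1: a gain for large $z_m$.** Suppose $\mu\ge1$. Let $N_0=\sup_{[1/2,1]}|R|$ and $N_1=\sup_{[0,1]}|R|$. Apply (12) with $r=1/8$ and a cutoff $\chi$ supported in $[5/8,9/8]$ and equal to $1$ on $[3/4,1]$. This gives
$$Q(\chi R)\le C\mu^{-1}(N_0+N_1/\mu)^2.$$
We have $R(1)=0$, and $1/\rho(y)\le2\mu y^{1-\alpha}$ for $y\le1$. So (10) yields
$$|R(1-y)|\le C(N_0+N_1/\mu)\,y^\beta\qquad(0<y\le1/4).$$
Moreover,
$$\int_0^1\kappa(y)y^\beta dy\le\int_0^\infty\kappa(y)y^{\alpha\beta}dy=C\mu^{-1-\beta}.$$
By (4) and (7), $|U^n|\le C(\mu^{-1}+N_0\mu^{-1-\beta}+N_1\mu^{-2})$. Rescaling gives, whenever $z_m\ge1$,
$$|U^m|\le C\Big(z_m^{-1}+z_m^{-\beta}\mu^{-1}\sup_{[t_m/2,t_m]}|R|+z_m^{-1}\mu^{-1}\sup_{[0,t_m]}|R|\Big).\tag{14}$$

**Step 2: boundedness.** Let $S_m=\max_{0\le j\le m}|U^j|\ge1$. By Lemma 6, $|F|\le\mu S_m$ and $|R|\le2\mu S_m$ on $[0,t_m]$. By (14) there is a constant $z_*$ such that $z_m\ge z_*$ implies $|U^m|\le S_m/2$, and hence $S_m=S_{m-1}$.

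It remains to treat the nodes with $z_m<z_*$. Suppose $p\le m$ and $\mu\,\omega_{1+\alpha}(t_m-t_p)\le1/2$. Splitting the integral in $U=1+\omega_\alpha*F$ at $t_p$ gives
$$S_m\le1+Cz_*S_p+S_m/2,$$
so $S_m\le CS_p$. For any single step, (6) and $|a_{ii}+\lambda|\ge ca_{ii}$ give $S_i\le CS_{i-1}$.

Starting from $p$, go to the last admissible $m$ and then take one more step. Unless this exhausts the range $z_m<z_*$, it advances time by at least $c\mu^{-1/\alpha}$. A bounded number of such rounds therefore covers that range. Thus $S_n\le C$ and $|R|\le C\mu$.

**Step 3: decay.** Let $K=\max_{1\le j\le n}z_j|U^j|$, attained at $j=m$. By Step 2 we may assume that $z_m$ exceeds a large constant. Lemma 6 gives $|F(t)|\le Kt^{-\alpha}$.

Suppose first that $[t_m/4,t_m/2]$ contains a node. On $[t_m/2,t_m]$, each value of $U$ is then a convex combination of values $U^j$ with $t_j\ge t_m/4$. So $|R|\le CKt_m^{-\alpha}$ there. Now (14) gives $K\le C+Cz_m^{-\beta}K$, whence $K\le C$.

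Otherwise some cell $I_p$, $p\le m$, has $\tau_p\ge t_m/4$. Set $V^{p-1}=0$ and $V^i=U^i$ for $i\ge p$. By (6),
$$\sum_{j=p}^ia_{ij}(V^j-V^{j-1})+\lambda V^i=g_i:=\sum_{j<p}c_{ij}U^j\qquad(i\ge p).$$
Since $c_{ij}$ is positive and decreases in $i$,
$$|g_p|+\sum_{i>p}|g_i-g_{i-1}|\le2a_{pp}S_n\le Ct_m^{-\alpha}.$$
The response at $t_m$ to the step source $\mathbf 1_{\{i\ge l\}}$ is $(1-\widetilde U^m)/\lambda$, where $\widetilde U$ is the homogeneous L1 solution started at $t_{l-1}$ with value $1$. By Step 2, this response is at most $C/\mu$ in modulus. Superposition gives $|U^m|\le C/z_m$, so again $K\le C$.

This proves the first bound in (13). The second follows from the first and from $|F(t)|\le C\min\{\mu,t^{-\alpha}\}$. ∎

## 5. Proof of the upper bound (1)

Put $B=\mu/(1+\mu)^2$. We already have
$$|U^n-u(1)|\le CB.\tag{15}$$
For $\mu\ge1$ this follows from (4) and (13). For $\mu\le1$ it follows from (7) and $|R|\le C\mu$.

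Let $\delta\in(0,1/4]$ be a small constant, to be fixed in §5.2. Until then, all constants are independent of $\delta$. Since $\mathcal E\ge\max_j\tau_j^{3-\alpha}$, (15) will prove (1) whenever some $\tau_j>\delta/8$. So we assume
$$\max_j\tau_j\le\delta/8.\tag{16}$$
By (4) and (7), it suffices to show that $\int_0^1\kappa(y)|R(1-y)|\,dy\le CB\mathcal E$.

### 5.1 Local estimates

For $0<b\le1/2$ put
$$\varepsilon(b)=\min\Big\{1,\sum_{I_j\cap[b/2,3b]\ne\emptyset}(\tau_j/b)^{3-\alpha}\Big\},\qquad N(b)=\sup_{[b/2,3b]}|R|+\frac\mu{1+\mu b^\alpha}.$$
We claim that
$$\|R\|_{L^1(b,2b)}\le Cb\,\varepsilon(b)N(b),\qquad\|R\|_{L^2(b,2b)}^2\le Cb\,\varepsilon(b)N(b)^2.\tag{17}$$

Abbreviate $\varepsilon=\varepsilon(b)$ and $N=N(b)$. The claim is trivial if $\varepsilon=1$. Otherwise every cell in the sum satisfies $\tau_j\le b$ and $(\tau_j/b)^{2-\alpha}\le\varepsilon^{1/2}$.

Let $r=b/12$ and $J_l=[b-lr,2b+lr]$. For $i=0,1,2$, take a cutoff $\chi_i$ equal to $1$ on $J_{2i}$ and supported in $J_{2i+1}$. Put $X_i=Q(\chi_iR)/\rho(b)$. By (11),
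$$\|\chi_iR\|_1\le Cb(\varepsilon X_i)^{1/2},\qquad\|\chi_iR\|_2^2\le Cb\,\varepsilon^{1/2}X_i.\tag{18}$$
The integral in (12) is at most $C\mu\kappa(b)/b\le CN\rho(b)/b$. So (12), (18) and Young's inequality give
$$X_i\le Cb^{-1}\|R\|_{L^2(J_{2i+2})}^2+C\varepsilon N^2.$$
Since $\chi_{i+1}=1$ on $J_{2i+2}$, we obtain in turn
$$X_2\le CN^2,\qquad X_1\le C\varepsilon^{1/2}N^2,\qquad X_0\le C\varepsilon N^2.$$
Now (18) with $i=0$ proves (17).

We sum over $b=\frac12,\frac14,\dots$. A cell $I_j$ occurs in $\varepsilon(b)$ only if $t_{j-1}/3\le b\le2t_j$. Over these values of $b$,
$$\sum_b b\min\{1,(\tau_j/b)^{3-\alpha}\}\le C\tau_j^{3-\alpha}t_j^{\alpha-2}.$$
Indeed, if $\tau_j\ge t_j/2$, the left side is at most $4t_j$. Otherwise it has boundedly many terms, all with $b\asymp t_j$.

Hence $\sum_bb\,\varepsilon(b)\le C\mathcal E$. We always have $N(b)\le C\mu$. For $b=\frac12,\frac14$, (13) and (16) give $N(b)\le C\mu/(1+\mu)$. Therefore
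$$\|R\|_{L^1(0,1)}\le C\mu\mathcal E,\qquad\rho(1)^2\|R\|_{L^2(1/4,1)}^2\le CB^2\mathcal E.\tag{19}$$
The first bound gives $\int_{1/4}^1\kappa(y)|R(1-y)|\,dy\le CB\mathcal E$.

### 5.2 The region near the final time

Write $y=1-t$ and $r_i=2^{-i}$. Let
$$h_*=\max\{\tau_j:\tau_j>\delta d_j\}.$$
The set is nonempty, because $\tau_n=d_n$. The corresponding term of $\mathcal E$ shows that $\delta^{1-\alpha}h_*^2\le\mathcal E$. Choose $L$ with $r_L/2<h_*/\delta\le r_L$. Then $L\ge3$ by (16), and
$$r_L^2\le4\delta^{\alpha-3}\mathcal E.\tag{20}$$

Fix a smooth even function $\psi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Define new cutoffs
$$\chi_L(t)=\psi(y/r_L),\qquad\chi_i(t)=[\psi(y/r_i)-\psi(2y/r_i)]\mathbf 1_{\{y>0\}}\quad(2\le i<L).$$
They sum to $1$ for $0\le y\le1/4$. For $i<L$, the support of $\chi_i$ lies in $r_i/2\le y\le2r_i$.

Let $\mathcal J_i$ index the cells meeting $\operatorname{supp}\chi_i$. For $j\in\mathcal J_i$ we have $d_j\le2r_i+\tau_j$ and $\tau_j\le\max\{\delta d_j,\delta r_L\}$. Hence
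$$\tau_j\le4\delta r_i\le r_i,\qquad d_j\le3r_i.\tag{21}$$
Set
$$Y_i=\rho(r_i)Q(\chi_iR),\quad Z_i=\rho(r_i)\|\chi_iR\|_1,\quad P_i=r_i^{\alpha-1}\sum_{\mathcal J_i}\tau_j^{3-\alpha},\quad Y=\sum_{i=2}^LY_i.$$
By (21), $P_i\le C\delta r_i^2$. Summing a geometric series over $r_i\ge d_j/3$ gives
$$\sum_iP_i\le C\sum_j\tau_j^{3-\alpha}d_j^{\alpha-1}\le C\mathcal E.$$
By (11), $Z_i^2\le CP_iY_i$. Together with the $L^2$ bound in (11), these facts give
$$Z_i\le Cr_i(\delta Y_i)^{1/2},\qquad\sum_iZ_i\le C(\mathcal EY)^{1/2},\qquad\frac{\rho(r_i)^2}{r_i}\|\chi_iR\|_2^2\le C\delta Y_i.\tag{22}$$

Apply (12) to $\chi_i$, with $x=1-2r_i$ and $r=r_i/4$. Multiply by $\rho(r_i)$ and sum over $i$. We estimate the two kinds of terms separately.

*The $L^2$ terms.* The region of integration is $r_i/4<y<9r_i/4$ for $i<L$. For $i=L$ it is effectively $0<y<9r_L/4$, since $R=0$ for $y<0$. On the part with $y\le1/4$ we have $R=\sum_{|l-i|\le2}\chi_lR$. A part with $y>1/4$ occurs only for $i=2,3$, and it lies in $1/4<t<1$. By (22) and (19), these terms total at most $C\delta Y+CB^2\mathcal E$.

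*The tail terms.* Using $|R|\le C\mu$ for $y>1/4$, the integral in (12) is at most
$$C\int_{2r_i}^\infty\frac{\kappa(y)}{y^2}|R(1-y)|\,dy\le C\sum_{l=2}^ir_l^{-2}Z_l+CB.$$
By (22), these terms total at most
$$C\delta\sum_{l\le i}2^{l-i}(Y_iY_l)^{1/2}+CB(\mathcal EY)^{1/2}\le C\delta Y+CB(\mathcal EY)^{1/2}.$$

Altogether,
$$Y\le C\delta Y+CB^2\mathcal E+CB(\mathcal EY)^{1/2}.$$
Now fix $\delta$ so that $C\delta\le1/2$. Since $Y$ is finite, $Y\le CB^2\mathcal E$.

Finally, we use $\kappa\le\rho$ on the pieces with $i<L$, and (3) with the first bound of (11) on the last piece. By (20) and (22),
$$\begin{aligned}\int_0^{1/4}\kappa(y)|R(1-y)|\,dy&\le C\sum_{i<L}Z_i+Cr_L\rho(r_L)\|\chi_LR\|_\infty\\&\le C(\mathcal EY)^{1/2}+Cr_LY_L^{1/2}\le CB\mathcal E.\end{aligned}$$
This proves (1). ∎

## 6. The lower bound and monotonicity

Let $\lambda>0$. Then $u''=-\lambda k'$ is positive and decreasing. By (7), inside every cell,
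$$\frac{d^2}{dt^2}\int_0^tk(t-s)R(s)\,ds=-u''(t).\tag{23}$$
Lemma 5 gives $R\ge0$.

Let $\widetilde U$ and $\widetilde R$ belong to a refined mesh. Then $R-\widetilde R\ge0$ at all nodes of the refined mesh, and both residuals satisfy (23) inside its cells. Lemma 5 gives $R\ge\widetilde R$. By (7), $U\ge\widetilde U\ge u$ on $[0,1]$.

To prove (2), fix a nonzero $\phi\in C_c^\infty(0,1)$ with $\phi\ge0$, and put $\phi_j(t)=\phi((t-t_{j-1})/\tau_j)$. On $I_j$,
$$|(k*\phi_j)''|\le C\tau_j^{-2}\int_0^{\tau_j}k\le C\tau_j^{\alpha-2}.$$
For small $c$, Lemma 5 therefore applies to $H=R-c\,u''(t_j)\tau_j^{2-\alpha}\phi_j$, with $O$ the interior of $I_j$. It gives
$$\int_{I_j}R\ge c\,u''(t_j)\tau_j^{3-\alpha}.$$
By (7), (5) and the monotonicity of $k$,
$$U^n-u(1)\ge c\sum_jk(d_j)u''(t_j)\tau_j^{3-\alpha}\ge c\frac\lambda{(1+\lambda)^4}\mathcal E.$$
This completes the proof of Theorem 4. Theorem 2 follows by the spectral theorem. ∎

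## 7. Proofs of Theorem 1 and Corollary 3

Keep $t_n=1$, and let $e(\lambda)=U^n-u(1)$ be the scalar error. The endpoint $\sigma=1$ in Theorem 1 needs a bound in a full disc around $0$.

**Lemma 10.** There is $c_0=c_0(\alpha)>0$ such that $e$ is holomorphic near the disc $|\lambda|\le c_0$ and satisfies $|e(\lambda)|\le C|\lambda|\mathcal E$ there.

*Proof.* Let $D$ be the lower triangular matrix with entries $D_{ii}=a_{ii}$ and $D_{ij}=-c_{ij}$ for $1\le j<i\le n$. Then $(D+\lambda)^{-1}\ge0$ for $\lambda\ge0$. All inequalities between vectors or matrices are entrywise.

The vector $\mathbf e(\lambda)$ of nodal errors satisfies $(D+\lambda)\mathbf e(\lambda)=\mathbf r(\lambda)$. With $\Pi u$ the piecewise linear interpolant,
$$\mathbf r_m=\partial_t^\alpha(u-\Pi u)(t_m)=\int_0^{t_m}\nu(t_m-s)(\Pi u-u)(s)\,ds=\int_0^{t_m}W_m(x)u''(x)\,dx.\tag{24}$$
Here $W_m$ depends only on $\alpha$ and the mesh. It is nonnegative because the Green function of $-d^2/dx^2$ on each cell is nonnegative.

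Put $\mathbf p_m=\int_0^{t_m}W_m(x)x^{\alpha-2}dx$ and $\mathbf w_m=t_m^\alpha\mathcal E_m$. The power series of $u$ gives $|\mathbf r(\lambda)|\le C|\lambda|\mathbf p$ for all complex $|\lambda|\le1$. By (5), $\mathbf r(\lambda)\ge c\lambda\mathbf p$ for $0<\lambda\le1$. For such real $\lambda$, (1) gives $(D+\lambda)^{-1}\mathbf p\le C\mathbf w$. Letting $\lambda\downarrow0$,
$$D^{-1}\mathbf p\le C\mathbf w.\tag{25}$$
By (2), $\mathbf w\le C\mathbf e(1)$. Also
$$\mathbf e(1)+D^{-1}\mathbf e(1)=D^{-1}\mathbf r(1)\le C\mathbf w.$$
Hence $D^{-1}\mathbf w\le C\mathbf w$. Since $\mathbf w>0$, the Neumann series for $(D+\lambda)^{-1}$ converges for $|\lambda|\le2c_0$, with $c_0$ depending only on $\alpha$. There
$$|\mathbf e(\lambda)|\le\sum_{l\ge0}|\lambda|^lD^{-l-1}|\mathbf r(\lambda)|\le C|\lambda|\mathbf w.\qquad∎$$

**Proof of Theorem 1.** Replacing $A$ by $t_n^\alpha A$ preserves (S), so we may take $t_n=1$. In the sectorial functional calculus [17, Chapters 2–3], $U^n-u(1)=e(A)v$.

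Estimate (1) also holds in a slightly larger sector than $\Sigma_\theta$. So for $-1<\sigma<1$ the function $e_\sigma(\lambda)=\lambda^{-\sigma}e(\lambda)$ satisfies
$$\|e_\sigma(A)\|=\Big\|\frac1{2\pi i}\int_{\partial\Sigma_\theta}e_\sigma(\lambda)(\lambda-A)^{-1}d\lambda\Big\|\le CM\mathcal E\int_0^\infty\frac{\mu^{-\sigma}}{(1+\mu)^2}\,d\mu\le C\mathcal E.$$
For $\sigma=1$, integrate instead over the boundary of $\Sigma_\theta\cup\{|\lambda|\le c_0\}$ and use Lemma 10. This again gives $\|e_1(A)\|\le C\mathcal E$. The identities $e(A)v=e_\sigma(A)A^\sigma v$ and $A^se(A)=e_{-s}(A)$ complete the proof. ∎

**Proof of Corollary 3.**

(a) Take $t_n=1$. The first term of $\mathcal E$ equals $t_1$. Jensen's inequality gives $\mathcal E\ge\sum_j\tau_j^{3-\alpha}\ge n^{\alpha-2}$. For the upper bound,
$$\mathcal E\le\int_0^1\min\{1,\tau/t\}^{2-\alpha}(1-t)^{\alpha-1}dt\le C\tau.$$

(b) Here $\tau_j/t_j\asymp1/j$ and $(t_n-t_{j-1})/t_n\asymp(n-j+1)/n$. Thus
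$$\mathcal E_n\asymp n^{-\gamma}\sum_{j=1}^nj^{\gamma+\alpha-3}\Big(\frac{n-j+1}n\Big)^{\alpha-1}\asymp n^{-\gamma}\sum_{j\le n/2}j^{\gamma+\alpha-3}+n^{\alpha-2},$$
which gives the three cases.

(c) By [1, Theorem 2.1], the spatially semidiscrete error is at most $Ch^2t^{-\alpha}\|v\|$ for the initial value $P_hv$, and at most $Ch^2\|Av\|$ for $R_hv$. Apply Theorem 1 to the self-adjoint discrete operator $A_h$, with $\sigma=0$ and $\sigma=1$, and use $A_hR_h=P_hA$.

(d) Scale to $t_n=1$, and put $\epsilon_m=\|U^m-u(t_m)\|$. The resolvent bound and (24) give
$$a_{mm}\epsilon_m\le\sum_{j<m}c_{mj}\epsilon_j+K\mathbf p_m.$$
Thus $D\epsilon\le K\mathbf p$, and (25) gives $\epsilon\le CK\mathbf w$. ∎
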